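# Lifetime of the coexisting phases and loss of memory in the spherical frustrated Blume-Emery-Griffiths model at finite size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the long-time Langevin dynamics of the spherical frustrated Blume-Emery-Griffiths model with attractive coupling ($K>0$), between the spinodal lines, for a large but finite number $N$ of sites. The relaxation time is obtained up to a factor $1+o(1)$ as an explicit function of the eigenvalues of the coupling matrix. When the metastable phase or the unstable state is a spin glass, its logarithm has Tracy-Widom fluctuations of order $N^{1/3}$. After a quench the system enters the phase selected by the $N=\infty$ equations and then approaches equilibrium as a single exponential. The dependence of the dynamical transition line on the initial density thus survives for an exactly known time and then disappears.

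---

Lattice gases with random spin couplings [1] are the simplest spin glasses with a fluctuating density. They can have a true first order transition between a paramagnet ($P$) and a spin glass ($SG$) [2]. Caiazzo, Coniglio and Nicodemi introduced a spherical version of the frustrated Blume-Emery-Griffiths (BEG) model [3] and studied its attractive case [4]. Integrating the $N=\infty$ dynamics numerically, they found that between the spinodal lines the final phase depends on the initial density, so that the dynamical and equilibrium transition lines differ. Later work with $p>2$ interactions [5] also takes $N=\infty$ first. In that limit a metastable phase never decays, and nothing connects the two lines.

At finite $N$ and fixed temperature, the rigorous results we know for spherical spin glasses give the order of the relaxation time, or bounds on its exponential rate [6,7]. Sharp prefactors of Kramers-Langer type [8] have been proved for small noise [9,10] and, at fixed temperature, for the random field Curie-Weiss model [11]. In those works the saddle has no soft modes. Here the saddle can itself be a spin glass, with a condensed mode and relaxation rates extending down to $N^{-2/3}$.

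In this letter we prove two results. Theorem 1 gives the relaxation time of each sample, including its prefactor. Theorem 2 gives the evolution after a quench on all time scales $t\gg1$. It shows that the outcome predicted by the equations of [4] is exact up to the time of Theorem 1, and that it is replaced by the equilibrium one afterwards. Both results hold everywhere between the spinodal lines, apart from two curves specified below.

&nbsp;

The model has two fields $s_1,s_2\in\mathbb R^N$ with $|s_1|^2=|s_2|^2=N$. Set $u=(s_1+s_2)/2$ and $v=(s_1-s_2)/2$, so that $u\cdot v=0$ and the density is $d=|u|^2/N$. The Hamiltonian underlying the Langevin equations of [4] is

$$H=-\tfrac12\,u\cdot Ju-N\left(\tfrac12Kd^2+\mu d\right).\tag{1}$$

We take $J$ from the Gaussian orthogonal ensemble, with off-diagonal variance $1/N$, and work in its eigenbasis, $\lambda_1>\dots>\lambda_N$. The Gibbs measure at temperature $T=1/\beta$ is $\nu$. For a function $\varphi$ smooth near $[-2,2]$ we write

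$$X_\varphi=u\cdot\varphi(J)u/N,\qquad Y_\varphi=v\cdot\varphi(J)u/N .$$

Let $\rho$ be the semicircle law, $\bar\lambda_i$ its quantiles, and $\epsilon=1/100$. We use three known facts. First, $N^{2/3}(\lambda_1-2)$ converges to the Tracy-Widom law $TW_1$ [12]. Moreover, with probability tending to one, rigidity [13] and separation of the top two eigenvalues [12] hold:

$$|\lambda_i-\bar\lambda_i|\le N^{-2/3+\epsilon}\min(i,N+1-i)^{-1/3}\ \ \text{for all } i,\qquad \lambda_1-\lambda_2\ge N^{-2/3-\epsilon}.\tag{2}$$

From now on $J$ satisfies (2), all errors are uniform in such $J$, and $C$ denotes constants independent of $N$. Eq. (2) gives $N^{-1}\sum_i\varphi(\lambda_i)=\int\varphi\rho+O(N^{-1+\epsilon})$, and also

$$\sum_{i\ge2}\frac1{\lambda_1-\lambda_i}=N+o(N),\qquad \sum_{i\ge2}\ln(\lambda_1-\lambda_i)=N\!\int\!\rho\ln(2-\lambda)+N(\lambda_1-2)+o(N^{1/3}).\tag{3}$$

Indeed, the terms with $i\le N^{1/10}$ are negligible. In the others one expands around $2-\bar\lambda_i\asymp(i/N)^{2/3}$ and uses $\int\rho/(2-\lambda)=1$.

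We begin with the statics at fixed density. Define

$$a(d)=\begin{cases}T/d+d/T,&d\le T\quad(P)\\ 2,&d\ge T\quad(SG)\end{cases}\qquad q(d)=(d-T)_+,\qquad A(d)=T\!\int\!\frac{\rho}{(a-\lambda)^2}.$$

Here $q$ is the overlap, and $1/A=-a'=(T/d^2-1/T)_+$. Define also

$$m_\varphi(d)=T\!\int\!\frac{\rho\,\varphi}{a-\lambda}+q\,\varphi(2),\qquad c_\varphi=m_\varphi'(d),\qquad s_\varphi^2=2T^2\!\int\!\rho\,\frac{(\varphi-c_\varphi)^2}{(a-\lambda)^2}.\tag{4}$$

Then $m_1=d$ and $m_\lambda=ad-T$. One has $c_\varphi=(T/A)\int\rho\varphi/(a-\lambda)^2$ for $d<T$, and $c_\varphi=\varphi(2)$ for $d>T$. The free energy per site, in units of $T$, is

$$F(d)=-\tfrac12\ln(1-d)-\beta\left(\tfrac12Kd^2+\mu d\right)-\tfrac\beta2(ad-T)+\tfrac12\!\int\!\rho\ln[\beta(a-\lambda)],$$

$$2TF'=\frac T{1-d}-2(\mu+Kd)-a,\qquad 2TF''=\frac T{(1-d)^2}-2K+\frac1A.\tag{5}$$

The equations $F'=0$ and $F''=0$ are the equilibrium and spinodal equations of [4]. The function $F'$ goes from $-\infty$ to $+\infty$. It is strictly concave below $\min(T,1/2)$ and strictly convex above. Between the spinodal lines it therefore has three simple zeros $d_-<d_*<d_+$, with $d_-<T$.

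We fix $(K,T,\mu)$ in this region, **off the two curves $d_*=T$ and $d_+=T$**. Let $\Delta_\pm=F(d_*)-F(d_\pm)>0$ be the barriers. Let $1_\pm$ be the indicator of $d\gtrless d_*$, $W_\pm$ the Gibbs weight of this set, and $\nu_\pm$ the corresponding conditioned measure. Finally put $\ell=\ln N$ and

$$Z(d)=\frac{(1-d)^{(N-3)/2}}{\sqrt d}\,e^{\beta N(Kd^2/2+\mu d)}\times\begin{cases}(2A)^{-1/2}\,e^{\beta Nad/2}\prod_{i\ge1}(a-\lambda_i)^{-1/2},&d<T,\\[2pt] q^{-1/2}\,e^{\beta N\lambda_1d/2}\prod_{i\ge2}(\lambda_1-\lambda_i)^{-1/2},&d>T.\end{cases}\tag{6}$$

The first statement below is essentially the asymptotics of [14]. We rederive it because we need it uniformly and with a source term.

**Lemma 1.** *Uniformly on compact subsets of $(0,1)\setminus\{T\}$, the Gibbs probability density of $d$ is $p_N(d)=(1+o(1))\,\mathrm{const}_N\,Z(d)$. Moreover, for $|t|\le\ell^2$,*

$$\mathbb E_\nu\!\left[e^{t\sqrt N(X_\varphi-m_\varphi(d))}\,\middle|\,d\right]=(1+o(1))\,e^{t^2s_\varphi^2/2}.\tag{7}$$

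*Proof.* Under the uniform measure, $d$ has density proportional to $[d(1-d)]^{(N-3)/2}$. Hence the Gibbs density of $u$ is proportional to $d^{-1/2}(1-d)^{(N-3)/2}e^{-\beta H}$. Put $\eta=2Tt/\sqrt N$ and $\theta_i=\lambda_i+\eta\varphi(\lambda_i)$. Both claims follow from the asymptotics of

$$I(\eta)=\int e^{\frac\beta2\sum_i\theta_iu_i^2}\,\delta(|u|^2/N-d)\,du .$$

Below, the $g_i$ are independent standard Gaussians.

For $d<T$, let $z$ attain $\Lambda(\eta)=\min_{z>\theta_1}[\beta zd/2-\frac1{2N}\sum_i\ln(z-\theta_i)]$. Then $z\to a>2$. The integral $I$ equals $(2\pi T)^{N/2}e^{N\Lambda}$ times the density of $\frac TN\sum_i g_i^2/(z-\theta_i)$ at its mean $d$. By the local central limit theorem this density is $(1+o(1))(N/4\pi TA)^{1/2}$. At $\eta=0$ we have $z-a=O(N^{-1+\epsilon})$, so replacing $z$ by $a$ changes $N\Lambda$ by $o(1)$.

For $d>T$, integrating over $u_1$ gives

$$I=(2\pi T)^{(N-1)/2}\sqrt N\,e^{N\Lambda}\;\mathbb E\big[(d-S)^{-1/2};S<d\big],$$

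$$\Lambda(\eta)=\frac{\beta\theta_1d}2-\frac1{2N}\sum_{i\ge2}\ln(\theta_1-\theta_i),\qquad S=\frac TN\sum_{i\ge2}\frac{g_i^2}{\theta_1-\theta_i}.$$

Here $\theta_1-\theta_i=(\lambda_1-\lambda_i)(1+\eta\delta_i)$, where the $\delta_i$ are bounded difference quotients of $\varphi$. By (2) and (3), $\mathbb ES\to T$ and the weights in $S$ lie between $1/CN$ and $CN^{-1/3+\epsilon}$. Bernstein's inequality shows that any fixed deviation of $S$ from $T$ has probability at most $e^{-N^{1/4}}$. Any two of its terms show that $S$ has density at most $CN$. Splitting the expectation at $d-S=N^{-4}$, we see that it tends to $q^{-1/2}$.

Setting $\eta=0$ gives (6). In both cases $\Lambda'''$ is bounded, and $2T\Lambda'(0)=m_\varphi$ and $4T^2\Lambda''(0)=s_\varphi^2$ up to $O(N^{-2/3+\epsilon})$. Taylor expansion of $I(\eta)/I(0)$ gives (7). ∎

From (2), (3) and (6) we obtain, on the same compact sets,

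$$(\ln Z)'=-NF'+O(N^{1/3+\epsilon}),\qquad \ln Z=\mathrm{const}_N-NF+\tfrac\beta2\,qN(\lambda_1-2)+o(N^{1/3}).\tag{8}$$

We also need the global shape of $p_N$. Apart from $[d(1-d)]^{(N-3)/2}e^{\beta N(Kd^2/2+\mu d)}$, it contains only the average of $e^{\beta Nd\,\hat u\cdot J\hat u/2}$ over unit vectors $\hat u$. The logarithm of this average is convex in $d$, with slope $O(N)$. By convexity, $(\ln p_N)'/N\to-F'$ locally uniformly, while near $d=0,1$ the first factor dominates.

Thus $p_N$ is monotone, in the direction of $-F'$, outside small neighbourhoods of the three zeros. Inside them, by (8), $(\ln Z)'$ can have the wrong sign only on intervals of length $O(N^{-2/3+\epsilon})$, over which $\ln Z$ varies by $o(1)$. Consequently, on each side of $d_*$,

$$p_N(d)\le2\,p_N(d')\quad\text{whenever } d' \text{ lies between } d \text{ and } d_\pm .\tag{9}$$

Laplace's method gives

$$W_\pm=(1+o(1))\,p_N(d_\pm)\sqrt{2\pi/NF''(d_\pm)}.\tag{10}$$

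&nbsp;

We turn to the dynamics. The Langevin equations, with both constraints enforced exactly, have the generator $L=T\Delta-\nabla H\cdot\nabla$ on the product of the two spheres. Its Dirichlet form is $\mathcal E(f)=T\int|\nabla f|^2d\nu$. Let $h(d)=2(\mu+Kd)(1-d)$ and $\hat a=2T+X_\lambda-h(d)$. Direct differentiation gives

$$\nabla X_\varphi\cdot\nabla X_\psi=\frac2N\left(X_{\varphi\psi}-X_\varphi X_\psi-Y_\varphi Y_\psi\right),\tag{11}$$

$$LX_\varphi=\frac TN\sum_i\varphi(\lambda_i)+X_{\lambda\varphi}-\hat aX_\varphi-Y_\varphi Y_\lambda+O(1/N).\tag{12}$$

A quench starts from the uniform measure conditioned on $|d-d_0|\le1/N$, with $0<d_0<1$. We call $\mathcal P_t$ the law at time $t$. At $N=\infty$ the mode amplitudes $C_t(\lambda)$ obey

$$\partial_tC_t=(\lambda-a_t)C_t+T,\qquad C_0=d_0,\qquad \bar d=\!\int\! C_t\rho,\qquad a_t=2T+\!\int\!\lambda C_t\rho-h(\bar d).\tag{13}$$

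With $\Gamma=\exp\int_0^ta_s\,ds$, these are Eqs. (7) of [4]. Lemma 3 below shows that $\bar d(t)$ tends to $d_-$, $d_*$ or $d_+$. The limit $d_*$ is the plateau seen in [4] on the dynamical transition line.

Write $w=1-d_*$ and $a_*=a(d_*)$. Define $\omega>0$ by

$$2K=\frac T{w^2}+\frac\omega w+\frac1{R},\qquad R=\frac1\omega\left[d_*-T\!\int\!\frac{\rho}{a_*+\omega-\lambda}\right].\tag{14}$$

Note that $R=m_r(d_*)$ with $r(\lambda)=1/(a_*+\omega-\lambda)$, so $R$ decreases from $A(d_*)$ to $0$ as $\omega$ grows. Since $F''(d_*)<0$, Eq. (5) shows that (14) has exactly one positive root. We shall see that $\omega$ is the growth rate of the unstable mode of the plateau.

**Theorem 1.** *The spectral gap of $-L$ is*

$$\gamma_N=(1+o(1))\left(\frac1{\tau_+}+\frac1{\tau_-}\right),\qquad \tau_\pm=\frac{2\pi}{\omega}\sqrt{\frac{|F''(d_*)|}{F''(d_\pm)}}\;\frac{Z(d_\pm)}{Z(d_*)}.\tag{15}$$

*All other nonzero eigenvalues exceed $e^{-\sqrt N}$.*

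**Theorem 2.** *Suppose that the solution of (13) tends to $d_\sigma$, with $\sigma=+$ or $-$. There is a time $t_*=N^{C}$ such that the following hold.*

*(i) For any times $t=t(N)\to\infty$ with $t\le t_*$, the density converges in probability to $d_\sigma$.*

*(ii) In total variation,*

$$\sup_{t\ge t_*}\left\|\mathcal P_t-e^{-\gamma_Nt}\,\nu_\sigma-(1-e^{-\gamma_Nt})\,\nu\right\|\to0 .\tag{16}$$

In particular, with $d_{eq}=W_+d_++W_-d_-$, the mean density on every time scale $t\gg1$ is

$$\langle d(t)\rangle=d_{eq}+(d_\sigma-d_{eq})\,e^{-\gamma_Nt}+o(1).$$

When $\Delta_+\ne\Delta_-$, the smaller of $\tau_\pm$ is the lifetime of the metastable phase. By (8),

$$\ln\tau_\pm=N\Delta_\pm+\frac\beta2\,[q(d_\pm)-q(d_*)]\,N^{1/3}\cdot N^{2/3}(\lambda_1-2)+o(N^{1/3}).\tag{17}$$

So $\ln\tau_\pm$ has Tracy-Widom fluctuations unless the well and the saddle are both paramagnetic. If the saddle is a spin glass, as in Figs. 2 and 4 of [4], the two times fluctuate in opposite directions. In that case $\tau_+$ depends on the sample only through $\lambda_1$:

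$$\tau_+=\frac{2\pi}\omega\left[\frac{|F''(d_*)|\,d_*(d_*-T)(1-d_*)^3}{F''(d_+)\,d_+(d_+-T)(1-d_+)^3}\right]^{1/2}e^{N\Delta_++\beta N(d_+-d_*)(\lambda_1-2)/2}.$$

The theorems also connect the two transition lines of [4]. At time $t=e^{N\theta}$, the phase is the one selected by $d_0$ if $0<\theta<\min(\Delta_+,\Delta_-)$. It is the equilibrium one if $\theta>\min(\Delta_+,\Delta_-)$. Since $\partial\Delta_\pm/\partial\mu=\beta(d_\pm-d_*)$, the values of $\mu$ at which the selected phase is retained form an interval. As $\theta$ grows, this interval shrinks from the whole range between the spinodals to the equilibrium transition point.

&nbsp;

The proofs start from relaxation inside each phase. We call a function even or odd according to its parity under $(u_1,v_1)\to(-u_1,-v_1)$, a reflection that commutes with $L$. Restriction to a hemisphere around the top eigenvector also appears in [7], for a spiked model.

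**Lemma 2.** *On even functions, $-L$ has at most one nonzero eigenvalue below $N^{-C_0}$, for some constant $C_0$. On odd functions, all eigenvalues exceed $e^{-\sqrt N}$.*

*Proof.* Write $u=\sqrt N\sin\vartheta\,\hat u$ and $v=\sqrt N\cos\vartheta\,\hat v$, with $(\hat u,\hat v)$ orthonormal. The metric is at most $2N(d\vartheta^2+|d\hat u|^2+|d\hat v|^2)$. Hence

$$2N|\nabla f|^2\ge(\partial_\vartheta f)^2+|\nabla_Vf|^2,$$

where $\nabla_V$ is the gradient on the manifold of orthonormal pairs.

Fix $\vartheta$. Given $\hat u$, the vector $\hat v$ is uniform on a unit sphere, so the variance of $f$ in $\hat v$ is at most the mean of $|\nabla_Vf|^2$. The average $g(\hat u)$ of $f$ over $\hat v$ has the parity of $f$. It satisfies $|\nabla g|^2\le2\,\mathbb E_{\hat v}|\nabla_Vf|^2$, because the rotation that moves $\hat u$ at unit speed moves $\hat v$ at most at unit speed. The density of $\hat u$ is proportional to $\exp(-\sum_{i\ge2}k_i\hat u_i^2)$, with $k_i=\beta Nd(\lambda_1-\lambda_i)/2\in[0,CN]$.

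Suppose $f$ is odd. Replacing $k_2$ by zero changes this density by a factor at most $e^{k_2}$ and makes it invariant under rotations of the $(1,2)$ plane. The function $g$ has zero mean on each orbit, a circle of radius at most one. Wirtinger's inequality gives $\mathbb Eg^2\le e^{k_2}\mathbb E|\nabla g|^2$. Since $k_2=O(N^{1/3+\epsilon})$, the second claim follows.

Suppose $f$ is even. We may restrict $g$ to the hemisphere $\hat u_1>0$. Map this hemisphere onto the unit ball by

$$x=(1-\hat u_1/N)\,(\hat u_2,\dots,\hat u_N).$$

The radial stretch lies in $[1/N,2]$, and the other $N-2$ stretches equal $1-\hat u_1/N$. The exponent $\sum k_i\hat u_i^2$ differs from $\sum k_ix_i^2$ by $O(1)$. So the image density is within a factor $CN$ of $\exp(-\sum k_ix_i^2-|x|^2/2)$, up to normalization. The latter has Poincaré constant at most one on the ball, by the Brascamp-Lieb inequality [15]. Therefore $\mathrm{Var}\,g\le CN^3\,\mathbb E|\nabla g|^2$, and

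$$\mathrm{Var}(f|\vartheta)\le N^C\,\mathbb E[\,|\nabla f|^2|\vartheta].$$

Now let $\bar f(\vartheta)=\mathbb E[f|\vartheta]$. Its derivative is $\mathbb E[\partial_\vartheta f|\vartheta]$ plus the conditional covariance of $f$ with a function of size $O(N)$. Thus $\bar f'^{\,2}\le N^C\,\mathbb E[\,|\nabla f|^2|\vartheta]$. The argument for (9) applies equally to the density of $\vartheta$. Write $\bar f$ as the integral of $\bar f'$ from the bottom of the well and use Cauchy-Schwarz and (9). This gives $\mathrm{Var}_{\nu_\pm}\bar f\le C\int\bar f'^{\,2}d\nu_\pm$.

Adding the two variances, every even $f$ with zero mean under both $\nu_\pm$ satisfies $\|f\|_2^2\le N^{C_0}\mathcal E(f)$. The min-max principle gives the first claim. ∎

We set $t_*=N^{C_0+2}$.

*Proof of Theorem 1.* We construct an approximate slow eigenfunction. As usual [9], it is an error function of a reaction coordinate.

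*The coordinate.* Let $b=a_*+\omega$ and

$$\phi=\frac rR+\frac1w,\qquad \xi=X_\phi-\frac1w .$$

Then $m_\phi(d_*)=1/w$. Insert $\lambda\phi=b\phi-1/R+(\lambda-b)/w$ in (12) to get

$$L\xi=(b-\hat a)\xi+U(d)-Y_\phi Y_\lambda+O(N^{-1+\epsilon}),$$

$$U(d)=T\!\int\!\phi\rho+\frac{b(1-d)-2T+h(d)}w-\frac dR .$$

The function $U$ is quadratic. Since $F'(d_*)=0$, we have $h(d_*)=T-a_*w$ and $h'(d_*)=2Kw-T/w+a_*$. The two relations in (14) then give $U(d_*)=U'(d_*)=0$. Hence

$$L\xi=\omega\xi-(\hat a-a_*)\,\xi-\frac{2K}w(d-d_*)^2-Y_\phi Y_\lambda+O(N^{-1+\epsilon}).\tag{18}$$

At $d=d_*$ and $X_\lambda=m_\lambda(d_*)$ one has $\hat a=a_*$. So $\xi$ is the unstable mode, and $\omega$ is its growth rate.

Evaluate the following constants at $d_*$:

$$\kappa=-F'',\qquad c=c_\phi,\qquad s^2=s_\phi^2,\qquad D=2T(m_{\phi^2}-m_\phi^2),\qquad\alpha=\omega/D .$$

Use $\omega r/(a_*-\lambda)=1/(a_*-\lambda)-r$ in (4), with $1/A=0$ for a $SG$ saddle. This gives

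$$c=\frac1w+\frac1\omega\Big(\frac1R-\frac1A\Big),\qquad s^2=\frac{2T}{\omega^2R^2}\Big(T\!\int\!\rho r^2-\frac{R^2}A\Big),\qquad D=\frac{2T}w+\frac{2T}{\omega R^2}\Big(R-T\!\int\!\rho r^2\Big).$$

By (5) and (14), $\kappa=\beta\omega c/2$. In particular $c>0$. Adding $s^2$ and $D/\omega$ we obtain the key identity

$$s^2+\frac1\alpha=\frac{2Tc}\omega=\frac{c^2}\kappa.\tag{19}$$

*The trial function.* Let $y=\sqrt N(d-d_*)$, $\zeta=\sqrt N\xi$ and $p_*=p_N(d_*)/\sqrt N$. Let $\Phi$ be the standard normal distribution function. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The function

$$f=1_++\chi(y/\ell)\,[\Phi(\sqrt\alpha\,\zeta)-1_+]$$

is smooth and even, with $0\le f\le1$.

For $|y|\le2\ell$, Eq. (8) shows that $y$ has density $(1+o(1))\,p_*e^{\kappa y^2/2}$. By (7), $\zeta$ given $y$ is asymptotically Gaussian with mean $cy$ and variance $s^2$. For $j=1,2$ use the bound $e^{-j\alpha\zeta^2/2}\le e^{-t\zeta+t^2/(2j\alpha)}$ with $t=cy/(s^2+1/(j\alpha))$. Then (7) and (19) give

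$$\mathbb E[e^{-\alpha\zeta^2/2}|y]\le Ce^{-\kappa y^2/2},\qquad \mathbb E\big[e^{-\alpha\zeta^2}+(\Phi(\sqrt\alpha\zeta)-1_+)^2\,\big|\,y\big]\le Ce^{-\kappa'y^2/2},\tag{20}$$

where $\kappa'=c^2/(s^2+1/(2\alpha))>\kappa$. The term containing $\Phi$ obeys the $j=2$ bound because it is at most $e^{-\alpha\zeta^2}$ when $y\zeta\ge0$ and at most $1$ otherwise.

Let $\mathcal G$ be the set where $|y|\le\ell$ and where $|Y_\phi|$, $|Y_\lambda|$ and $|X_\varphi-m_\varphi(d)|$, for $\varphi=\lambda,\phi,\phi^2$, are all at most $\ell^2/\sqrt N$. Given $y$, the latter conditions fail with probability at most $e^{-\ell^4/C}$. This follows from (7) for the $X$'s, and from the uniform distribution of $\hat v$ for the $Y$'s.

For $\ell\le|y|\le2\ell$, both $|Lf|$ and $|\nabla f|$ are at most $N^C(e^{-\alpha\zeta^2/2}+|\Phi-1_+|)$, and (20) applies. They are at most $N^C$ everywhere, and they vanish for $|y|>2\ell$. Therefore

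$$\int_{\mathcal G^c}\left(|Lf|^2+|\nabla f|^2\right)d\nu\le p_*\,e^{-\ell^2/C}.\tag{21}$$

On $\mathcal G$, Eqs. (11) and (18) give $T|\nabla\zeta|^2=D+O(\ell^2/\sqrt N)$ and $L\zeta=\omega\zeta+O(N^{-1/2+\epsilon})$. The leading terms cancel in

$$Lf=\sqrt\alpha\,\Phi'(\sqrt\alpha\zeta)\left[L\zeta-\alpha\zeta\,T|\nabla\zeta|^2\right].$$

The first bound in (20) then yields

$$\int_{\mathcal G}|Lf|\,d\nu\le CN^{-1/2+\epsilon}\,\ell\,p_*=o(p_*).\tag{22}$$

By (21) and dominated convergence, justified by (20),

$$\frac{\mathcal E(f)}{p_*}\to\frac\omega{2\pi}\int\frac{e^{-(\kappa'-\kappa)y^2/2}}{\sqrt{1+2\alpha s^2}}\,dy=\frac\omega{2\pi}\sqrt{\frac{2\pi}\kappa}.\tag{23}$$

The last equality uses $(1+2\alpha s^2)(\kappa'-\kappa)=\kappa$, which follows from (19). The window $|y|\le2\ell$ has exponentially small weight compared with both $W_\pm$. Hence $\mathrm{Var}\,f=(1+o(1))W_+W_-$.

*The eigenvalue.* Let $\gamma$ be the lowest nonzero even eigenvalue. The variational principle gives $\gamma\,\mathrm{Var}f\le\mathcal E(f)$. For the converse we use an $L^1$ variant of the Kato-Temple argument (cf. [10]), which needs only the polynomial bound of Lemma 2.

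Put $\tilde f=e^{t_*L}f$. Then $|f-\tilde f|\le1$ and $\|f-\tilde f\|_2^2\le t_*\mathcal E(f)$. Apply the first bound on $\mathcal G$ and the second on $\mathcal G^c$. By (21)-(23),

$$\mathcal E(f)-\mathcal E(f,\tilde f)=\int(-Lf)(f-\tilde f)\,d\nu\le o(p_*)+\sqrt{p_*e^{-\ell^2/C}\,t_*\mathcal E(f)}=o(\mathcal E(f)).$$

Expanding in even eigenfunctions and using Lemma 2,

$$\mathcal E(f,\tilde f)\le\gamma\,\mathrm{Var}f+e^{-N^2}\mathcal E(f).$$

Thus $\gamma=(1+o(1))\,\mathcal E(f)\,(1/W_++1/W_-)$. With (10), (23) and Lemma 1, this is the expression (15). It is exponentially small in $N$, so Lemma 2 shows that $\gamma=\gamma_N$ and bounds all the other eigenvalues. ∎

&nbsp;

To follow a quench we use the free energy of the solution of (13),

$$\mathcal F_t=-\tfrac\beta2\!\int\!\lambda C_t\rho-\beta\left(\tfrac12K\bar d^2+\mu\bar d\right)-\tfrac12\!\int\!\rho\ln C_t-\tfrac12\ln(1-\bar d).$$

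We denote relative entropy by KL. The finite-time limit below is of the kind established in [16] for the ordinary spherical model.

**Lemma 3.** *The function $\bar d(t)$ tends to a zero $d_\infty$ of $F'$, and $\mathcal F_t\to F(d_\infty)$. For each fixed $t$, the density under $\mathcal P_t$ converges in probability to $\bar d(t)$, and*

$$\limsup_{N\to\infty}N^{-1}\mathrm{KL}(\mathcal P_t|\nu)\le\mathcal F_t-\min F.\tag{24}$$

*Proof.* By (13), $\partial_t(1-\bar d)=T-(a_t+2\mu+2K\bar d)(1-\bar d)$, and $a_t$ is bounded as long as $\bar d\le1$. So the solution is global, and both $C_t$ and $1-\bar d$ stay bounded away from zero. Put

$$\psi_t=\frac1{1-\bar d}-\frac1{C_t}-\beta(\lambda+2\mu+2K\bar d),\qquad\langle\,\cdot\,\rangle=\int\cdot\;C_t\rho .$$

Eq. (13) becomes $\partial_tC_t=-TC_t(\psi_t-\langle\psi_t\rangle)$. Therefore

$$-\dot{\mathcal F}_t=\Theta_t:=\tfrac T2\left(\langle\psi_t^2\rangle-\langle\psi_t\rangle^2\right)\ge\tfrac\beta2\Big(\int|\partial_tC_t|\,\rho\Big)^2 .$$

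Since $\mathcal F_t$ is bounded below, $\Theta_t$ is integrable.

Take any sequence of times along which $\Theta_t\to0$, $a_t\to a_\infty$ and $\bar d\to d'$. Along it $\int|T-(a_t-\lambda)C_t|\rho\to0$. This forces $a_\infty\ge2$ and $C_t\to T/(a_\infty-\lambda)$ in measure. If $a_\infty>2$, the convergence holds in $L^1(\rho)$. If $a_\infty=2$, Fatou's lemma gives $d'\ge T$. In both cases $a_\infty=a(d')$.

Also $\int\lambda C_t\rho\to a_\infty d'-T$, so the definition of $a_t$ yields $F'(d')=0$. As $\ln C_t$ is uniformly integrable, $\mathcal F_t\to F(d')$ along the sequence. If $\bar d$ did not converge, then, having bounded speed, it would spend infinite time in a closed interval free of zeros of $F'$. A sequence as above could be chosen there, which is impossible. This proves the first statement, because $\mathcal F_t$ is monotone.

Next consider the moments $Q_k^{ij}=s_i\cdot J^ks_j/N$, with $i,j=1,2$. By Itô's formula their drift is linear in $Q_k$, $Q_{k+1}$ and $N^{-1}\mathrm{tr}J^k$, with coefficients polynomial in $Q_0,Q_1$, up to $O(3^k/N)$. Their martingale parts have variance $O(9^kt/N)$. The limiting hierarchy is solved by $\int\lambda^k[C_t\pm(1-\bar d)]\rho$, with the plus sign for $i=j$, and the initial values match. Gronwall's inequality for the norm $\sup_k3^{-k}\mathbb E|\cdot|$ proves convergence to this solution. By polynomial approximation, $X_\varphi\to\langle\varphi\rangle$ and $Y_\varphi\to0$ for every continuous $\varphi$.

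At $t=0$, Eq. (24) is an equality. Indeed, under $\mathcal P_0$ the density of $u$ is $(2\pi ed_0)^{-N/2}e^{o(N)}$, and $X_\lambda\to0$. By the proof of Lemma 1, the Gibbs normalization of $d^{-1/2}(1-d)^{(N-3)/2}e^{-\beta H}$ is $(2\pi e)^{N/2}e^{-N\min F+o(N)}$.

For $t>0$, let $\varrho_t=d\mathcal P_t/d\nu$. For any smooth $\Psi$, completing the square gives

$$-\frac{d}{dt}\mathrm{KL}(\mathcal P_t|\nu)=T\!\int|\nabla\ln\varrho_t|^2d\mathcal P_t\ge-\!\int\left(2L\Psi+T|\nabla\Psi|^2\right)d\mathcal P_t .$$

Choose $\Psi=NX_{\psi_t}/2$. By (11) and (12), $L\Psi/N\to-\Theta_t$ and $T|\nabla\Psi|^2/N\to\Theta_t$. So the right side, divided by $N$, tends to $\Theta_t$. Integration in time with Fatou's lemma gives (24). ∎

*Proof of Theorem 2.* The operator $1-e^{tL}$ is a positive contraction on $L^2(\nu)$. For $t\le t_*$, the trial function $f$ therefore gives

$$\|e^{tL}1_\pm-1_\pm\|_1=2\!\int\!1_+(1-e^{tL})1_+\,d\nu\le4t\,\mathcal E(f)+4\|f-1_+\|_2^2\le e^{-N/C}\,W_+W_- .\tag{25}$$

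Fix $\delta>0$. By (25), a system started from $\nu_\sigma$ has $|d-d_\sigma|>\delta$ at any given $t\le t_*$ with probability at most $e^{-c_\delta N}$, for some $c_\delta>0$.

Given $\eta>0$, use Lemma 3 to choose $t_0$ with $\mathcal F_{t_0}<F(d_\sigma)+\eta$ and with $\bar d(t_0)$ strictly on the side $\sigma$ of $d_*$. The law $\mathcal P_{t_0}$ gives this side probability $1-o(1)$. Call $\mathcal P'$ the law conditioned on it. We have $-N^{-1}\ln W_\sigma\to F(d_\sigma)-\min F$. So (24) and the chain rule for entropy give $\mathrm{KL}(\mathcal P'|\nu_\sigma)\le2\eta N$ for large $N$.

Relative entropy decreases under the dynamics. For any event $E$ and laws $P,Q$ one has $P(E)\le(\mathrm{KL}(P|Q)+\ln2)/\ln(1/Q(E))$. Hence

$$\sup_{t_0\le t\le t_*}\mathcal P_t(|d-d_\sigma|>\delta)\le2\eta/c_\delta+o(1).$$

Letting $\eta\to0$ proves (i).

For (ii), let $g$ be the eigenfunction with eigenvalue $\gamma_N$, normalized by $\|g\|_1=2$. By Lemma 2, $e^{t_*L}1_+-W_+$ is a multiple of $g$ up to $e^{-N^2}$ in $L^2$. Comparing with (25) and dividing by $W_+W_-$, we may choose the sign of $g$ so that

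$$\|g-(1_+/W_+-1_-/W_-)\|_1\to0 .$$

The initial density $\varrho_0$ is even and at most $e^{CN}$. Lemma 2 thus gives, uniformly for $t\ge t_*$,

$$\varrho_t=1+B\,e^{-\gamma_N(t-t_*)}g+o(1)\quad\text{in }L^2(\nu).$$

Here $|B|\le1+o(1)$, because $\varrho_{t_*}$ is a probability density. It follows that

$$\mathcal P_t=\nu+Be^{-\gamma_N(t-t_*)}(\nu_+-\nu_-)+o(1)$$

in total variation. Part (i) at $t=t_*$ fixes $B(\nu_+-\nu_-)=\nu_\sigma-\nu+o(1)$. Since $\gamma_Nt_*\to0$, Eq. (16) follows. ∎

&nbsp;

In conclusion, the initial-density dependence of the transition found in [4] is a transient at finite $N$, and its duration is given sample by sample by (15). The kinetic prefactor is the instability rate of the plateau, even when the saddle is a marginal spin glass. The fluctuations of the lifetime are then governed by the largest eigenvalue of $J$.

Our proofs do not cover the curves $d_*=T$ and $d_+=T$, where the saddle or the dense phase is critical and Lemma 1 must be modified. Theorem 2 also leaves out the singular initial conditions $d_0=0,1$ and quenches exactly onto the dynamical line, although Theorem 1 applies there.

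## References

[1] S. K. Ghatak and D. Sherrington, J. Phys. C **10**, 3149 (1977); M. Sellitto, M. Nicodemi and J. J. Arenzon, arXiv:cond-mat/9704142.

[2] A. Crisanti and L. Leuzzi, Phys. Rev. Lett. **89**, 237204 (2002).

[3] A. Caiazzo, A. Coniglio and M. Nicodemi, Phys. Rev. E **66**, 046101 (2002).

[4] A. Caiazzo, A. Coniglio and M. Nicodemi, Europhys. Lett. **65**, 256 (2004); arXiv:cond-mat/0311442.

[5] C. Rainone, U. Ferrari, M. Paoluzzi and L. Leuzzi, arXiv:1506.05351.

[6] R. Gheissari and A. Jagannath, arXiv:1608.06609; G. Ben Arous and A. Jagannath, arXiv:1705.04243; M. Badiei Khuzani, arXiv:2609.15157.

[7] R. Gheissari, C. Grant and T. Yu, arXiv:2604.20008.

[8] H. A. Kramers, Physica **7**, 284 (1940); J. S. Langer, Ann. Phys. **54**, 258 (1969).

[9] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, J. Eur. Math. Soc. **6**, 399 (2004).

[10] M. Brooks and G. Di Gesù, arXiv:2606.16083.

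[11] A. Bianchi, A. Bovier and D. Ioffe, arXiv:0806.4478.

[12] C. A. Tracy and H. Widom, Commun. Math. Phys. **177**, 727 (1996); J. A. Ramírez, B. Rider and B. Virág, J. Amer. Math. Soc. **24**, 919 (2011).

[13] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).

[14] J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. **36**, 1217 (1976); J. Baik and J. O. Lee, arXiv:1505.07349.

[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[16] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001).
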